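\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}[1]{\mathcal S^{[AB]+}_{#1}}
\newcommand{\Sm}[1]{\mathcal S^{[AB]-}_{#1}}
\newcommand{\Att}{\mathcal A^{[AB]}(T)}
\newcommand{\Abv}{\mathcal A^{[AB]}_{bv}(T)}
\newcommand{\Linf}{\mathbf L^\infty}
\newcommand{\Lloc}{\mathbf L^1_{\mathrm{loc}}}
\newcommand{\BVloc}{BV_{\mathrm{loc}}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Rb}{\mathcal R}

\title[Backward operators and convexity]{The backward-forward characterization of attainable sets\\ holds exactly for convex fluxes}
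\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a scalar conservation law whose flux switches at $x=0$ between two unimodal functions $f_l,f_r$, with the interface condition given by a connection $(A,B)$. For smooth uniformly convex fluxes, Ancona and Talamini showed that the profiles attainable at time $T$ are the fixed points of a backward-forward operator, and they pointed to the lack of a suitable backward operator in the non-convex case. We prove that their characterization holds if and only if $f_l$ and $f_r$ are convex. For non-convex fluxes that are $C^1$ or superlinear, no other continuous backward operator can restore it: the solution map has no continuous right inverse on the attainable set. We also prove, for fluxes that are convex or $C^2$, that all attainable profiles are reached from $\BVloc$ data if and only if the fluxes are locally uniformly convex. The results hold for every connection, critical or not.
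\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:cl}
u_t+f(x,u)_x=0,\qquad u(x,0)=u_0(x),\qquad x\in\R,\ t\ge0,
\end{equation}
for a flux that switches at the origin,
\[
f(x,u)=\begin{cases}f_l(u),&x<0,\\ f_r(u),&x>0.\end{cases}
\]
Throughout the paper we assume, for $i=l,r$:
\begin{enumerate}[label=(F)]
\item\label{F} $f_i:\R\to\R$ is locally Lipschitz, tends to $+\infty$ as $|u|\to\infty$, and for some $\theta_i$ it is strictly decreasing on $(-\infty,\theta_i]$ and strictly increasing on $[\theta_i,+\infty)$.
\end{enumerate}
Unimodal fluxes are the natural setting for the interface conditions given by a \emph{connection} $(A,B)$, see \cite{AMG,BKT,AKR}. Each connection selects a semigroup $\Sp t$ of $AB$-entropy solutions. Taking the initial datum as a control, we consider the attainable sets
\[
\Att\doteq\{\Sp Tu_0:\ u_0\in\Linf(\R)\},\qquad
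\Abv\doteq\{\Sp Tu_0:\ u_0\in\Linf(\R)\cap\BVloc(\R)\}.
\]

After the partial descriptions of $\Att$ in \cite{AC,AG}, Ancona and Talamini \cite{AT} defined a backward operator $\Sm T$ by reflecting the space variable. For fluxes of class $C^2$ with $f_l'',f_r''$ bounded below by a positive constant, they proved \cite[Theorem~1.1]{AT}:
\begin{enumerate}[label=(\alph*)]
\item $\Att$ is the set of fixed points of $\Sp T\circ\Sm T$;
\item if the connection is not critical, then $\Att=\Abv$.
\end{enumerate}
Statement (a) is the basis of the solution of the inverse design problem in \cite{AT2}. It extends results for fluxes without interface, all of which assume convexity or concavity \cite{GZ,CP,CPS,EZ,EZ2}. For non-convex fluxes, see \cite{ADM} for results on the attainable set. The introduction of \cite{AT} singles out the definition of a proper backward operator as the missing ingredient in that case.

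Our aim is to determine when (a) and (b) are true. A backward operator is a map $\Rb$ such that $\Att$ is the set of fixed points of $\Sp T\circ\Rb$. One can always produce such a map by picking an arbitrary preimage of each attainable profile, so some stability must be required. We write $w_n\to w$ if the sequence $w_n$ is bounded in $\Linf$ and converges to $w$ in $\Lloc$, and we call a map \emph{continuous} if it preserves this convergence. The operators $\Sp T$ and $\Sm T$ are continuous.

\begin{thm}\label{thm:main}
Let $f_l,f_r$ satisfy \ref{F}, let $(A,B)$ be any connection, and let $T>0$. The following conditions are equivalent.
\begin{enumerate}
\item $f_l$ and $f_r$ are convex.
\item $\Att=\{\omega\in\Linf(\R):\ \omega=\Sp T\circ\Sm T\omega\}$.
\end{enumerate}
Moreover, suppose that each of $f_l,f_r$ is either of class $C^1$ or superlinear, that is, $f_i(u)/|u|\to+\infty$ as $|u|\to\infty$. Then \textup{(1)} and \textup{(2)} are also equivalent to
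\begin{enumerate}\setcounter{enumi}{2}
\item There is a continuous map $\Rb:\Linf(\R)\to\Linf(\R)$ such that
\[
\Att=\{\omega\in\Linf(\R):\ \omega=\Sp T\circ\Rb\,\omega\}.
\]
\end{enumerate}
\end{thm}

Thus the backward operator sought in \cite{AT} for non-convex fluxes does not exist, if it is to be continuous. Concerning (b), we call $f_i$ \emph{locally uniformly convex} if for every bounded interval there is $\nu>0$ such that $f_i(u)-\nu u^2/2$ is convex on it.

\begin{thm}\label{thm:bv}
In the setting of Theorem~\ref{thm:main}, suppose that each of $f_l,f_r$ is either convex or of class $C^2$. For every connection, critical or not, the following conditions are equivalent.
\begin{enumerate}
\item $f_l$ and $f_r$ are locally uniformly convex.
\item $\Att\subset\BVloc(\R)$.
\item $\Att=\Abv$.
\end{enumerate}
\end{thm}

The core of the paper is the implication $(3)\Rightarrow(1)$ of Theorem~\ref{thm:main}. The difficulty is that one must control \emph{all} bounded initial data leading to a given profile, for a flux whose inflection points may be arranged in any way. We proceed in two steps.
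\begin{itemize}
\item[(I)] If an entropy solution equals a constant $c$ on an interval at time $T$, and the flux is differentiable at $c$, then it equals $c$ on the whole backward characteristic strip (Proposition~\ref{prop:strip}). This holds however short the interval is.
\item[(II)] For a non-convex flux, there is a jump into which a short plateau can be inserted in two ways, with the same characteristic speed but different mass flow across the characteristic. The two resulting profiles are close, while by (I) their preimages stay apart. For non-smooth fluxes the second insertion is obtained indirectly, by cutting and gluing the solutions selected by $\Rb$.
\end{itemize}

We add some comments on the results and on their relation to earlier work.
\begin{itemize}[leftmargin=14pt]
\item For $C^1$ fluxes the obstruction is quantitative. It also excludes backward operators that are continuous only into the space of distributions, and it applies to the Kru\v zkov semigroup without interface. See Section~\ref{sec:statement}.

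\item The implication $(1)\Rightarrow(2)$ needs neither smoothness nor strict convexity, so it covers the piecewise linear fluxes of traffic models. Its proof is the order argument known for convex Hamilton--Jacobi equations \cite{BCJS,EZ,EZ2}, with the connection read as a flux limiter in the sense of Imbert and Monneau \cite{IM}; see \cite{CFGM,FIM} for this correspondence. We claim no novelty for that method.

\item The proof of (I) counts sign changes, in the spirit of lap number arguments \cite{Ma}. For smooth fluxes, a detailed description of the characteristics of $\Linf$ solutions is given in \cite{BM}; we do not use it.

\item A blow-up of the total variation at a positive time, for critical connections, is reported in \cite{ADGG} and recalled in \cite{AT,GJP}. Theorem~\ref{thm:bv} is incompatible with that statement when both fluxes are uniformly convex. We have not re-examined the construction of \cite{ADGG}. Remark~\ref{rem:check} gives an independent check of our estimate.

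\item We do not settle $(3)\Rightarrow(1)$ in Theorem~\ref{thm:main} for fluxes that are neither $C^1$ nor superlinear, except when Theorem~\ref{thm:gap} applies.
\end{itemize}

Section~\ref{sec:basic} fixes the setting. Section~\ref{sec:tools} contains three tools, among them step (I). In Section~\ref{sec:statement} we state the quantitative form of the obstruction. It is proved in Section~\ref{sec:proof}, together with Theorem~\ref{thm:main}. Section~\ref{sec:bv} contains the $BV$ bounds and the proof of Theorem~\ref{thm:bv}.

\section{Basic definitions and general setting}\label{sec:basic}

\subsection{Connections and $AB$-entropy solutions}

\begin{defi}
A \emph{connection} is a pair $(A,B)$ with $A\le\theta_l$, $B\ge\theta_r$ and $f_l(A)=f_r(B)$. We denote this common value by $\gamma$. The connection is \emph{critical} if $A=\theta_l$ or $B=\theta_r$.
\end{defi}

The fluxes are not constant on any interval. Hence a bounded entropy solution on $\{x\ne0\}$ has strong traces $u_l(t),u_r(t)$ at $x=0$, see \cite{Pa}. In particular
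\begin{equation}\label{eq:trace}
\frac1h\int_0^T\!\!\int_0^h\big(|u(-x,t)-u_l(t)|+|u(x,t)-u_r(t)|\big)\,dx\,dt\longrightarrow0\qquad\text{as }h\downarrow0 .
\end{equation}

\begin{defi}
A bounded function $u$, continuous in time with values in $\Lloc(\R)$, is an \emph{$AB$-entropy solution} if it is a Kru\v zkov entropy solution on $\{x<0\}$ and on $\{x>0\}$, and for a.e.\ $t$
\begin{equation}\label{eq:germ}
\begin{gathered}
f_l(u_l(t))=f_r(u_r(t))\ge\gamma,\\
u_l(t)\le\theta_l\ \text{ and }\ u_r(t)\ge\theta_r\quad\Longrightarrow\quad (u_l(t),u_r(t))=(A,B).
\end{gathered}
\end{equation}
\end{defi}

For the fluxes considered in \cite{AT} this is equivalent to the definition used there. The pairs satisfying \eqref{eq:germ} form a complete maximal $L^1$-dissipative germ, so the following result is contained in \cite{AKR}; see also \cite{AMG,BKT,FIM}.

\begin{thm}\label{thm:semigroup}
Every $u_0\in\Linf(\R)$ generates a unique $AB$-entropy solution $u(\cdot,t)=\Sp tu_0$. Its $\Linf$ norm is bounded in terms of $\|u_0\|_{\Linf}$, the fluxes and the connection. If two solutions $u,v$ take values in $[-M,M]$, and $\Lambda$ is a Lipschitz constant of $f_l,f_r$ on this interval, then for all $x_1<x_2$
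\[
\int_{x_1}^{x_2}|u(x,t)-v(x,t)|\,dx\le\int_{x_1-\Lambda t}^{x_2+\Lambda t}|u(x,0)-v(x,0)|\,dx .
\]
\end{thm}

By finite speed of propagation, on $\{x>\Lambda t\}$ the solution agrees with the Kru\v zkov solution for the flux $f_r$, and similarly on the left. The change of variables $u(x,t)\mapsto-u(-x,t)$ replaces $(f_l,f_r)$ by $(f_r(-\,\cdot),f_l(-\,\cdot))$ and $(A,B)$ by $(-B,-A)$. So, when one of the fluxes fails to have a convexity property, we may assume that it is $f_r$.

For a flux $g=g(u)$ and $z\ne z'$ put
\[
\sigma(z,z')\doteq\frac{g(z')-g(z)}{z'-z}.
\]
The pair $(z,z')$ is an \emph{admissible shock} if the jump with left state $z$, right state $z'$ and speed $\sigma(z,z')$ is an entropy solution. By Ole\u\i nik's condition \cite{Da}, this means that between $z$ and $z'$ the graph of $g$ lies on or above the chord if $z<z'$, and on or below it if $z>z'$. In particular, if $(a,c)$ and $(c,b)$ are admissible and $g$ is differentiable at $c$, then
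\begin{equation}\label{eq:lax}
\sigma(a,c)\ge g'(c)\ge\sigma(c,b).
\end{equation}

\subsection{Backward solution operator}
Let $\overline A\ge\theta_l$ and $\overline B\le\theta_r$ be defined by $f_l(\overline A)=f_r(\overline B)=\gamma$. Then $(\overline B,\overline A)$ is a connection, with the same level $\gamma$, for the flux $\overline f(x,u)\doteq f(-x,u)$. Denote the corresponding semigroup by $\overline{\mathcal S}_t$. Following \cite{AT}, we set
\[
\Sm t\omega(x)\doteq\overline{\mathcal S}_t\big(\omega(-\,\cdot)\big)(-x).
\]
Away from the interface this is an entropy solution for the flux $-f$. By Theorem~\ref{thm:semigroup}, $\Sm T$ is continuous.

\subsection{Potentials}
A \emph{potential} of a solution $u$ is a Lipschitz function $U$ with $U_x=u$ and $U_t=-f(x,u)$. It is unique up to a constant. By \eqref{eq:trace} and \eqref{eq:germ},
\begin{equation}\label{eq:U0}
\tfrac{d}{dt}U(0,t)=-f_l(u_l(t))=-f_r(u_r(t))\le-\gamma\qquad\text{for a.e. }t.
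\end{equation}
The potential of a Kru\v zkov solution of $u_t+g(u)_x=0$ is a viscosity solution of
\begin{equation}\label{eq:hj}
U_t+g(U_x)=0,
\end{equation}
see \cite{KR}. By finite speed of propagation this applies to $U$ on each side of the interface. We use the comparison principle in the following form.

\begin{lemma}\label{lem:curve}
Let $O$ be an open interval. Let $Z$ and $W$ be a Lipschitz viscosity subsolution and supersolution of \eqref{eq:hj} in $O\times(0,T)$. Suppose that $|Z_x|,|W_x|\le M$, and let $\Lambda$ be a Lipschitz constant of $g$ on $[-M,M]$. For every $(x,t)\in O\times(0,T]$ there is a $\Lambda$-Lipschitz curve $\xi:[\tau,t]\to\overline O$ with $\xi(t)=x$, such that either $\tau=0$ or $\xi(\tau)\in\partial O$, and
\[
(Z-W)(\xi(s),s)\ge(Z-W)(x,t)\qquad\forall\,s\in[\tau,t].
\]
\end{lemma}

\begin{proof}
If $h\le t$ and $[x-\Lambda h,x+\Lambda h]\subset O$, comparison in cones of dependence \cite{CL}, \cite[Ch.~III]{BCD} gives
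\[
(Z-W)(x,t)\le\max_{|y-x|\le\Lambda h}(Z-W)(y,t-h).
\]
Iterate this inequality with a fixed step $h$ as long as possible, and join the maximum points by segments. Then let $h\to0$ and apply the Ascoli--Arzel\`a theorem.
\end{proof}

\section{Technical tools}\label{sec:tools}

\subsection{Maximality of potentials for convex fluxes}
A Lipschitz function $W$ on $\R\times[0,T]$ is called a \emph{$\gamma$-subsolution} for $f$ if
\[
W_t+f(x,W_x)\le0\quad\text{a.e.},\qquad \tfrac d{dt}W(0,t)\le-\gamma\quad\text{for a.e. }t.
\]
Potentials of $AB$-entropy solutions are $\gamma$-subsolutions, by \eqref{eq:U0}. Suppose that $f_l,f_r$ are convex. Mollification and Jensen's inequality show that a $\gamma$-subsolution is a viscosity subsolution on each side of the interface. They also give
\begin{equation}\label{eq:action}
W(x,t)-W(y,s)\le(t-s)\,f_r^*\Big(\frac{x-y}{t-s}\Big),\qquad x,y\ge0,\quad s<t,
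\end{equation}
where $f_r^*$ is the Legendre transform. The same holds with $f_l^*$ for $x,y\le0$.

\begin{lemma}\label{lem:max}
Let $f_l,f_r$ be convex, let $U$ be a potential of an $AB$-entropy solution $u$, and let $W$ be a $\gamma$-subsolution. If $W\le U$ at $t=0$, then $W\le U$ on $\R\times[0,T]$.
\end{lemma}

\begin{proof}
Set $Y\doteq W-U$ and $m(t)\doteq\max_{0\le s\le t}Y(0,s)^+$. Lemma~\ref{lem:curve}, applied on each half-line, gives
\begin{equation}\label{eq:Ym}
Y(x,t)\le m(t)\qquad\forall\,x,t.
\end{equation}
The function $m$ is Lipschitz and $m(0)=0$. Suppose that $m(T)>0$. Then $m'>0$ on a set of positive measure. At almost every point $t$ of this set we have
\[
Y(0,t)=m(t),\qquad \tfrac d{dt}Y(0,t)=m'(t)>0 .
\]
By \eqref{eq:trace} there is a sequence $x_n\downarrow0$ such that, for a.e.\ $t$,
\[
U(x_n,t)=U(0,t)+u_r(t)x_n+o(x_n),\qquad U(-x_n,t)=U(0,t)-u_l(t)x_n+o(x_n).
\]
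Fix $t<T$ with all these properties, at which \eqref{eq:germ} and \eqref{eq:U0} hold and $G\doteq-\frac d{dt}W(0,t)\ge\gamma$. Let $F\doteq f_l(u_l(t))=f_r(u_r(t))$. Then $F-G=m'(t)>0$, so $F>\gamma$. By \eqref{eq:germ}, either $u_r(t)<\theta_r$ or $u_l(t)>\theta_l$.

The two cases are symmetric, and we consider the first. Take $v\in\partial f_r(u_r(t))$. Then $v<0$ and $f_r^*(v)=vu_r(t)-F$. With $s_n\doteq x_n/|v|$, inequality \eqref{eq:action} gives
\[
W(x_n,t)\ge W(0,t+s_n)-s_nf_r^*(v)=W(0,t)+u_r(t)x_n+(F-G)s_n+o(s_n).
\]
Hence $Y(x_n,t)>Y(0,t)=m(t)$ for large $n$, contradicting \eqref{eq:Ym}.
\end{proof}

\subsection{Backward propagation of constant states}
In this subsection and the next, $g$ is not assumed to be convex or unimodal.

\begin{prop}\label{prop:strip}
Let $g$ be locally Lipschitz, and differentiable at $c$. Let $u$ be a bounded entropy solution of $u_t+g(u)_x=0$ on $\R\times[0,T]$ with $u(\cdot,T)=c$ on an interval $(x_-,x_+)$. Then $u=c$ on the strip
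\[
\Sigma\doteq\{(x,t):\ 0\le t\le T,\ \ x_-<x+g'(c)(T-t)<x_+\}.
\]
The same holds for a bounded entropy solution on $\{x>0\}$, provided that $\Sigma$ lies in this half-plane at a positive distance from $\{x=0\}$.
\end{prop}

\begin{proof}
The last assertion follows from the first, applied on finitely many time intervals so short that the domain of dependence of $\Sigma$ does not meet $\{x=0\}$.

By a Galilean transformation we may assume $c=0$ and $g(0)=g'(0)=0$. Choose the potential so that $U(\cdot,T)=0$ on $(x_-,x_+)$. We must show that $U=0$ on $\Sigma$. Suppose not. After a translation, and a change of $T$, we have $0\in(x_-,x_+)$ and $U(0,0)\ne0$. Replacing $U$ by $-U$ and $g(p)$ by $-g(-p)$ if necessary, we may assume $U(0,0)>0$.

\smallskip\noindent\textbf{Step 1} (barriers). Fix $r,\eta>0$ such that $(-r,r)\subset(x_-,x_+)$ and $U(\cdot,0)\ge\eta$ on $[-4r,4r]$. Since $g(0)=g'(0)=0$, we can fix $\delta>0$ so small that
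\[
\kappa\doteq\sup_{0<|p|\le\delta}\frac{|g(p)|}{|p|}\le\frac rT .
\]
Let $M\doteq\max\{\|u\|_{\Linf},\delta\}$, and let $\Lambda$ be a Lipschitz constant of $g$ on $[-M,M]$.

Now let $N$ be any integer. Choose points $x_1<\dots<x_{2N}$ in $(-r,r)$, and $\psi\in C^1_c(-r,r)$ with $|\psi|\le1$ and $\psi(x_j)=(-1)^{j+1}$. For $\eps>0$ let $e\doteq\max_x|g(\eps\psi'(x))|$. Since $e=o(\eps)$, we can choose $\eps$ such that
\[
eT<\eps,\qquad \eps\le\min\{\eta,\delta r/2\},\qquad \eps\|\psi'\|_{\Linf}\le\delta .
\]
Define
\[
W^+(x,t)\doteq\eps\psi(x)+et,\qquad
W^-(x,t)\doteq\eps\psi(x)-et-\delta\,\big(|x|-3r+\kappa t\big)^+ .
\]
Then $W^-\le W^+$, and $W^+$ is a classical supersolution of \eqref{eq:hj}. On $\{|x|<2r\}$ the last term of $W^-$ vanishes, and $W^-$ is a classical subsolution. On $\{|x|>r\}$ we have $\psi=0$, and every element of the superdifferential of $W^-$ has the form $(p_x,p_t)=(\pm s\delta,-e-s\delta\kappa)$ with $s\in[0,1]$. So $p_t+g(p_x)\le0$ by the definition of $\kappa$. Thus $W^-$ is a viscosity subsolution on $\R\times(0,T)$. Also $|W^\pm_x|\le M$.

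\smallskip\noindent\textbf{Step 2} (counting oscillations). At time $T$ we have
\[
W^-(x_j,T)=\eps-eT>0=U(x_j,T)\quad(j\text{ odd}),\qquad
W^+(x_j,T)=eT-\eps<0=U(x_j,T)\quad(j\text{ even}).
\]
Lemma~\ref{lem:curve} provides $\Lambda$-Lipschitz curves $\xi_j:[0,T]\to\R$ with $\xi_j(T)=x_j$, such that $U<W^-$ along $\xi_j$ for odd $j$, and $U>W^+$ along $\xi_j$ for even $j$. As $W^-\le W^+$, two consecutive curves never meet. Hence the points $y_j\doteq\xi_j(0)$ satisfy
\[
-r-\Lambda T\le y_1<\dots<y_{2N}\le r+\Lambda T .
\]
For even $j$ we have $U(y_j,0)>-\eps\ge-\delta r/2$. For odd $j$, the point $y_j$ cannot lie in $[-4r,4r]$, where $W^-(\cdot,0)\le\eps\le\eta\le U(\cdot,0)$. So $|y_j|>4r$, and
\[
U(y_j,0)<W^-(y_j,0)\le-\delta r .
\]
Since $U(\cdot,0)$ is $M$-Lipschitz, $y_{j+1}-y_j\ge\delta r/(2M)$ for every $j$. Therefore
\[
(2N-1)\,\frac{\delta r}{2M}\le2(r+\Lambda T).
\]
The constants $r,\delta,M,\Lambda$ do not depend on $N$, so this is false for large $N$.
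\end{proof}

\subsection{Two splittings of a jump}

\begin{lemma}\label{lem:split}
Let $g$ be of class $C^1$, and neither convex nor concave, on an open interval $J$. There are $a,b,c_1,c_2\in J$ and $\lambda\in\R$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(a,c_i)$ and $(c_i,b)$ are admissible shocks for $i=1,2$;
\item $g'(c_1)=g'(c_2)=\lambda$ and $g(c_1)-\lambda c_1\ne g(c_2)-\lambda c_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A compact interval $K=[k_-,k_+]\subset J$, possibly a point, is a \emph{valley} if it is a connected component of a level set $\{g'=m\}$ and $g'\ge m$ near $K$. It is a \emph{peak} if instead $g'\le m$ near $K$. If $z_1<z_2<z_3$ and $g'(z_2)<\min\{g'(z_1),g'(z_3)\}$, then $(z_1,z_3)$ contains a valley; the analogous statement holds for peaks. Since $g'$ is not monotone, there is a valley or a peak.

Replacing $g$ by $-g$ exchanges valleys with peaks, and reverses the order of the states in admissible shocks. It therefore preserves the statement, with $a$ and $b$ exchanged. So we may assume that there is a valley.

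\smallskip\noindent\textbf{Step 1.} \emph{Every neighbourhood of a valley or peak $K$ contains points $c_1<k_-\le k_+<c_2$ satisfying \textup{(ii)}.}

Let $K$ be a valley. On each side of $K$, arbitrarily close to it, there are points where $g'>m$. Choose one on each side, and take $\lambda>m$ smaller than the two values of $g'$. Let $(c_1,c_2)$ be the component of $\{g'<\lambda\}$ containing $K$. Then $g'(c_i)=\lambda$ and $\int_{c_1}^{c_2}(g'-\lambda)<0$, which is (ii). Peaks are symmetric.

\smallskip\noindent\textbf{Step 2.} \emph{If $K$ is a valley, there is $a\in J$ such that $(a,z)$ is admissible for all $z$ near $K$. If $K$ is a peak, there is $b\in J$ such that $(z,b)$ is admissible for all $z$ near $K$.}

By symmetry it suffices to treat a valley. Subtracting an affine function, we may assume $g=g'=0$ on $K$. Then $g<0$ on a left neighbourhood of $k_-$. There, the function $z\mapsto\sigma(z,k_-)$ is $C^1$ and positive, and it tends to $0$ as $z\uparrow k_-$. By Sard's lemma it attains a regular value $s>0$. Let $a<k_-$ be the largest point where it equals $s$. Then $\sigma(z,k_-)<s$ for $z\in(a,k_-)$, and the derivative at $a$ is negative. These two facts say that the graph of $g$ is strictly above its chord on $(a,k_-)$, and that $g'(a)>s$.

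Let $\phi(z)\doteq\sigma(a,z)$ for $z>a$, with $\phi(a)\doteq g'(a)$. This function is continuous, and $\phi>s=\phi(k_-)$ on $[a,k_-)$. On $K$ we have $\phi>0=g'$, so
\[
\phi'(z)=\frac{g'(z)-\phi(z)}{z-a}<0 .
\]
Thus $\phi$ decreases on an interval $[k_1,k_2]$ with $a<k_1<k_-\le k_+<k_2$, and $\min_{[a,k_1]}\phi>s$. It follows that $\phi(z)=\min_{[a,z]}\phi$ for all $z$ close enough to $K$. This is the admissibility of $(a,z)$.

\smallskip\noindent\textbf{Step 3.} Fix a valley $K$, a state $a$ as in Step 2, and an open interval $N\supset K$ on which $g'\ge m$ and $(a,z)$ is admissible.

Suppose that $N$ contains a peak $K'$. Step 2 gives a state $b$ and a neighbourhood $N'\subset N$ of $K'$ on which $(z,b)$ is admissible. We conclude by choosing $c_1,c_2\in N'$ as in Step 1.

Suppose that $N$ contains no peak. Since $g'$ attains its minimum over $N$ at $k_-$, it is nonincreasing on the left of $k_-$ and nondecreasing on the right of $k_-$, within $N$. Choose $c_1,c_2\in N$ as in Step 1 and put $b\doteq k_-$. The shock $(c_1,b)$ is admissible because $g$ is concave on $[c_1,b]$. The shock $(c_2,b)$ is admissible because $g$ is convex on $[b,c_2]$.
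\end{proof}

\section{Statement of the quantitative obstruction}\label{sec:statement}

For $C^1$ fluxes, the implication $(3)\Rightarrow(1)$ of Theorem~\ref{thm:main} follows from a stronger statement.

\begin{thm}\label{thm:gap}
In the setting of Theorem~\ref{thm:main}, suppose that one of $f_l,f_r$ is of class $C^1$, and neither convex nor concave, on an open interval $J$. There are profiles $\omega,\omega_n^1,\omega_n^2\in\Att$, a bounded interval $I$ and a constant $\delta_0>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The profiles are attained from uniformly bounded, piecewise constant data with values in $J$, and $\|\omega_n^i-\omega\|_{\mathbf L^1(\R)}\to0$ for $i=1,2$.
\item For every $n$ and all $u_0^1,u_0^2\in\Linf(\R)$ with $\Sp Tu_0^i=\omega_n^i$, one has
\[
\Big|\int_I(u_0^1-u_0^2)\,dx\Big|\ge\delta_0 .
\]
\end{enumerate}
\end{thm}

\begin{remark}
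No bound on the data $u_0^i$ is required in (ii). The proof below also applies with $\int_I$ replaced by a suitable smooth test function, see Remark~\ref{rem:test}. Hence no right inverse of $\Sp T$ is continuous at $\omega$, even with values in $\mathcal D'(\R)$.
\end{remark}

\begin{remark}
The proof uses neither the unimodality of the flux nor the form of the interface condition. In particular, Theorem~\ref{thm:gap} holds for the Kru\v zkov semigroup of any $C^1$ flux that is neither convex nor concave, such as the Buckley--Leverett flux. By (i), the obstruction persists if the data are confined to an arbitrarily small neighbourhood of an inflection point.
\end{remark}

\begin{exmp}
For $g(u)=u^3$ one can take $a=-3$, $b=0$, $c_1=-1$, $c_2=1$ and $\lambda=3$ in Lemma~\ref{lem:split}. Insert a plateau of length $\eps$ and value $\mp1$ into the shock from $-3$ to $0$. The two profiles are at $\mathbf L^1$ distance $2\eps$. By \eqref{eq:gap} below, any two of their preimages are at distance at least $4T+2\eps$.
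\end{exmp}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:gap}}\label{sec:proof}

\subsection{Proof roadmap}
In Part 1 we prove $(1)\Rightarrow(2)$, and in Part 2 we prove $(2)\Rightarrow(1)$. The implication $(2)\Rightarrow(3)$ holds because $\Sm T$ is continuous. Part 3 is devoted to $(3)\Rightarrow(1)$. After a common construction in Part 3.a, we prove Theorem~\ref{thm:gap} in Part 3.b. A non-convex $C^1$ flux satisfying \ref{F} is not concave either, so that theorem applies to it with $J=\R$. Superlinear fluxes are treated in Part 3.c.

\subsection{Part 1 - $(1)\Rightarrow(2)$}
Every fixed point of $\Sp T\circ\Sm T$ is attainable. Conversely, let $\omega=\Sp Tu_0$, and let $U$ be a potential of this solution. The involution
\[
W\longmapsto\check W(x,t)\doteq-W(-x,T-t)
\]
exchanges the $\gamma$-subsolutions for $f$ with those for $\overline f$. Note that $\check U_x(x,0)=\omega(-x)$. Let $V$ be the potential of $\overline{\mathcal S}_t(\omega(-\,\cdot))$ with $V(\cdot,0)=\check U(\cdot,0)$. Lemma~\ref{lem:max} for $\overline f$ gives $\check U\le V$. Hence
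\[
\check V\le U,\qquad \check V(\cdot,T)=U(\cdot,T),\qquad \check V_x(\cdot,0)=\Sm T\omega .
\]
Let $U^*$ be the potential of $\Sp t\circ\Sm T\omega$ with $U^*(\cdot,0)=\check V(\cdot,0)$. Both $\check V$ and $U^*$ are $\gamma$-subsolutions for $f$, so two more applications of Lemma~\ref{lem:max} give $\check V\le U^*\le U$. At $t=T$ the outer terms agree. Differentiating in $x$, we obtain $\Sp T\circ\Sm T\omega=\omega$. \qed

\subsection{Part 2 - $(2)\Rightarrow(1)$}
Suppose that $g\doteq f_r$ is not convex. Choose $\alpha<\theta_r<\beta$ such that $g$ is not convex on $[\alpha,\beta]$, and let $\conv$ denote the convex envelope on this interval. We first work with the flux $g$ on the whole line.

Let $V$ be convex, with $V^*$ finite exactly on $[\alpha,\beta]$. By Hopf's formula \cite{BE}, the solution at time $T$ of $U_t\pm g(U_x)=0$ with datum $V$ is convex, and its Legendre transform is $\conv(V^*\pm Tg)$. Start from the Riemann datum with states $\alpha,\beta$, for which $V^*=0$. Evolve it forward, backward, and forward again. The successive Legendre transforms are
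\[
\Phi_1=T\conv g,\qquad \Phi_2=\conv(\Phi_1-Tg),\qquad \Phi_3=\conv(\Phi_2+Tg).
\]
The convex function $\Phi_2$ vanishes at $\alpha$ and $\beta$, and it is negative somewhere. Hence $\Phi_2(\theta_r)<0$. Since $\theta_r$ minimizes $g$,
\[
\Phi_3(\theta_r)<Tg(\theta_r)=\Phi_1(\theta_r),\qquad\text{while}\qquad\Phi_3(\alpha)=\Phi_1(\alpha).
\]
So the first and third potentials do not differ by a constant, and the corresponding profiles are different.

Now place the jump of the Riemann datum $u_0$ at a point $\bar x>0$. The three evolutions for \eqref{eq:cl} are bounded independently of $\bar x$. They therefore agree with the ones above on a half-line $\{x>C\}$, with $C$ independent of $\bar x$. For large $\bar x$, the attainable profile $\Sp Tu_0$ is not fixed by $\Sp T\circ\Sm T$. \qed

\subsection{Part 3.a - Profiles with three states}
From now on $g\doteq f_r$. Fix $M_0$ larger than the moduli of the states to be used, and let $\Lambda_0$ be a Lipschitz constant of $g$ on $[-M_0,M_0]$. Let $\rho^z$ be the $AB$-entropy solution with constant initial datum $z$. There is $X>0$ such that $\rho^z=z$ on $(X,\infty)\times[0,T]$ whenever $|z|\le M_0$. We can then graft solutions as follows.
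\begin{enumerate}[label=(G)]
\item\label{G} Let $v$ be a bounded entropy solution of $v_t+g(v)_x=0$ on $\R\times[0,T]$, with $v=z$ on $\{x<X+1\}$. Then the function equal to $\rho^z$ on $\{x<X+1\}$ and to $v$ on $\{x>X\}$ is an $AB$-entropy solution.
\end{enumerate}
Set $\bar x\doteq X+2+\Lambda_0T$, and let $\ell_\mu$ be the line $x=\bar x-\mu(T-t)$. For $\eps\ge0$ define
\[
\omega^{z,c,b}_\eps(x)\doteq\begin{cases}\rho^z(x,T),&x<\bar x,\\ c,&\bar x<x<\bar x+\eps,\\ b,&x>\bar x+\eps,\end{cases}
\qquad\quad \omega^{z,b}\doteq\omega_0^{z,c,b}.
\]
By \ref{G}, $\omega^{z,b}$ is attainable if $(z,b)$ is an admissible shock. Suppose instead that $(z,c)$ and $(c,b)$ are admissible, and that $g$ is differentiable at $c$. By \eqref{eq:lax}, the two shocks arriving at $(\bar x,T)$ and $(\bar x+\eps,T)$ do not cross at earlier times. So $\omega_\eps^{z,c,b}$ is attainable for all $\eps>0$. Passing to the limit in these solutions, we see that $\omega^{z,b}$ is attainable too.

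\subsection{Part 3.b - Proof of Theorem~\ref{thm:gap}}
We may assume that the flux in question is $g=f_r$. Take $a,b,c_1,c_2,\lambda$ from Lemma~\ref{lem:split}. For $0<\eps<1$ the profiles $\omega_\eps^{a,c_i,b}$ are attained from piecewise constant data with values in $\{a,c_i,b\}$, and they converge in $\mathbf L^1$ to the attainable profile $\omega^{a,b}$.

Let $u_0^i\in\Linf(\R)$ be \emph{any} datum leading to $\omega_\eps^{a,c_i,b}$, and let $U^i$ be a potential of its solution. Put
\[
y_1\doteq\bar x-\lambda T,\qquad y_2\doteq\bar x+1-g'(b)T .
\]
Note that $y_1<y_2$, because $\lambda\ge\sigma(c_i,b)\ge g'(b)$. By Proposition~\ref{prop:strip}, the solution equals $c_i$ on a strip adjacent to $\ell_\lambda$. It also equals $b$ near the segment from $(y_2,0)$ to $(\bar x+1,T)$. Integrating along these two lines,
\begin{align*}
U^i(\bar x,T)-U^i(y_1,0)&=T\big(\lambda c_i-g(c_i)\big),\\
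U^i(\bar x+1,T)-U^i(y_2,0)&=T\big(bg'(b)-g(b)\big).
\end{align*}
Moreover $U^i(\bar x+1,T)-U^i(\bar x,T)=\eps c_i+(1-\eps)b$. Subtracting the identities for $i=1$ and $i=2$, we get
\begin{equation}\label{eq:gap}
\int_{y_1}^{y_2}(u_0^1-u_0^2)\,dx=\eps(c_1-c_2)+T\Big[\big(g(c_2)-\lambda c_2\big)-\big(g(c_1)-\lambda c_1\big)\Big].
\end{equation}
The bracket is nonzero by Lemma~\ref{lem:split}(ii). The theorem follows with $I=(y_1,y_2)$ and a sequence of sufficiently small $\eps_n\to0$. \qed

\begin{remark}\label{rem:test}
By Proposition~\ref{prop:strip}, both data equal $a$ on a fixed interval $I_-$ to the left of $y_1$, and they equal $b$ on a fixed interval $I_+$ to the right of $y_1$. The identity above says that, for the normalization $U^i(\bar x+1,T)=0$, the values $U^1(y_1,0)$ and $U^2(y_1,0)$ stay apart. To see this gap in $\mathcal D'$, suppose that $\Rb\omega_{\eps}^{a,c_i,b}$ converge in $\mathcal D'$ to the same bounded function $\Rb\omega^{a,b}$ for $i=1,2$, along sequences bounded in $\Linf$. Then they converge weakly-$*$, and \eqref{eq:gap} is contradicted. Equivalently, on bounded sets of data the indicator function of $I$ may be replaced by a smooth approximation, at the cost of halving $\delta_0$. All statements above about continuity with values in $\mathcal D'$ are meant in this sense, that is, for maps sending convergent sequences to bounded ones.
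\end{remark}

\subsection{Part 3.c - $(3)\Rightarrow(1)$ for superlinear fluxes}
Suppose that $g=f_r$ is superlinear and not convex, and that $\Rb$ is as in (3). Let $D$ be the set of points where $g$ is differentiable.

\smallskip\noindent\textbf{Step 1} (choice of the states). If all tangent lines at points of $D$ were below the graph, $g$ would be their supremum, hence convex. So there is $c\in D$ such that, with
\[
\lambda\doteq g'(c),\qquad h(z)\doteq g(z)-\lambda z,
\]
the point $c$ does not minimize $h$. By superlinearity $h$ has a global minimum point $q$, and
\begin{equation}\label{eq:hqc}
h(q)<h(c).
\end{equation}
The function $h$ is not strictly monotone in any neighbourhood of $q$. Hence there are sequences $q_n^\pm\in D$ with
\[
q_n^\pm\to q,\qquad g'(q_n^\pm)\to\mu^\pm,\qquad \mu^-\le\lambda\le\mu^+ .
\]

Let $[\alpha,\beta]$ contain $c,q$ and all $q_n^\pm$, and let $\Lambda_1$ be a Lipschitz constant of $g$ on $[\alpha,\beta+1]$. For $s>\Lambda_1$, let $a>\beta+1$ be the first point with $\sigma(\beta,a)=s$. It exists by superlinearity. If $s$ is large, then $\sigma(z,a)\ge\Lambda_1$ for all $z\in[\alpha,\beta]$. So the chord from $z$ to $a$ is above the graph on $[z,\beta]$. On $[\beta,a]$ it is then above the chord from $\beta$ to $a$, which is above the graph by the choice of $a$. Thus $(a,z)$ is admissible for all $z\in[\alpha,\beta]$. In the same way we find $b<\alpha$ such that $(z,b)$ is admissible for all $z\in[\alpha,\beta]$.

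We use Part 3.a with $M_0>\max\{|a|,|b|\}$. For $z\in[\alpha,\beta]\cup\{a\}$ the profile $\omega^{z,b}$ is attainable. We denote by $u^z$ the $AB$-entropy solution with datum $\Rb\,\omega^{z,b}$.

\smallskip\noindent\textbf{Step 2} (cutting along a line). For functions or constants $v,w$, let $[v\,|\,w]_\mu$ be the function on $(0,\infty)\times[0,T]$ equal to $v$ on the left of $\ell_\mu$ and to $w$ on its right. We record two facts.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Let $y\in D\cap[\alpha,\beta]$ and $z\in[\alpha,\beta]\cup\{a\}$. If $\omega_\eps^{z,y,b}$ is attainable for all $\eps>0$, then $[y\,|\,u^z]_{g'(y)}$ and $[u^z\,|\,y]_{g'(y)}$ are entropy solutions.}
\end{enumerate}
Indeed, let $u_\eps$ be the solution with datum $\Rb\,\omega_\eps^{z,y,b}$. By the continuity of $\Rb$ and Theorem~\ref{thm:semigroup}, $u_\eps\to u^z$ along any sequence $\eps\to0$. By Proposition~\ref{prop:strip}, $u_\eps=y$ on a strip of width $\eps$ on the right of $\ell_{g'(y)}$. So $[y\,|\,u_\eps]_{g'(y)}$ and $[u_\eps\,|\,y]_{g'(y)}$ coincide, near every point, either with $u_\eps$ or with the constant $y$. They are therefore entropy solutions, and so are their limits.
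\begin{enumerate}[label=(\Alph*),start=2]
\item \emph{For no bounded function $w$ are $[c\,|\,w]_\lambda$ and $[q\,|\,w]_\lambda$ both weak solutions near a point of $\ell_\lambda$.}
\end{enumerate}
Indeed, subtracting the two equations gives $g(c)-g(q)=\lambda(c-q)$, against \eqref{eq:hqc}.

\smallskip\noindent\textbf{Step 3} (a solution joining $q$ to $c$). Apply (A) with $z=a$, first for $y=c$ and then for $y=q_n^+$. Letting $n\to\infty$, we find that
\[
[c\,|\,u^a]_\lambda,\qquad [u^a\,|\,c]_\lambda,\qquad [q\,|\,u^a]_{\mu^+}
\]
are entropy solutions. By (B), $\mu^+\ne\lambda$. Hence $\mu^+>\lambda$, and for $t<T$ the line $\ell_{\mu^+}$ is strictly on the left of $\ell_\lambda$. Define $v$ on $\R\times[0,T]$ by
\[
v\doteq\begin{cases}q&\text{on the left of }\ell_{\mu^+},\\ u^a&\text{between }\ell_{\mu^+}\text{ and }\ell_\lambda,\\ c&\text{on the right of }\ell_\lambda.\end{cases}
\]
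Near each point with $t<T$, it coincides with one of the entropy solutions above or with a constant. So $v$ is an entropy solution, and $v(\cdot,T)$ is a single jump from $q$ to $c$ at $\bar x$. Add the shock $(c,b)$ arriving at $(\bar x+\eps,T)$. By \eqref{eq:lax} it stays on the right of $\ell_\lambda$. By \ref{G}, the profile $\omega_\eps^{q,c,b}$ is attainable for all $\eps>0$.

\smallskip\noindent\textbf{Step 4} (conclusion). By Step 3 and (A), $[c\,|\,u^q]_\lambda$ is an entropy solution.

On the other hand, $\omega^{q_n^-,b}\to\omega^{q,b}$, and hence $u^{q_n^-}\to u^q$. The profile $\omega^{q_n^-,b}$ equals $q_n^-$ on $(\bar x-1,\bar x)$. Applying Proposition~\ref{prop:strip} and letting $n\to\infty$, we find that $u^q=q$ on the strip of width $1$ on the left of $\ell_{\mu^-}$. Since $\mu^-\le\lambda$, for $t$ close to $T$ this strip contains a left neighbourhood of $\ell_\lambda$. Near those points of $\ell_\lambda$ we have $[q\,|\,u^q]_\lambda=u^q$, which is a weak solution. This contradicts (B), and completes the proof of Theorem~\ref{thm:main}. \qed

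\section{$BV$ bounds and proof of Theorem~\ref{thm:bv}}\label{sec:bv}

\begin{prop}\label{prop:bv}
Let $f_l,f_r$ be locally uniformly convex, let $(A,B)$ be any connection, and let $u$ be an $AB$-entropy solution with $|u|\le M$. Let $\nu,\Lambda>0$ be such that, on $[-M,M]$, the functions $f_i$ are $\Lambda$-Lipschitz and $f_i(u)-\nu u^2/2$ are convex. Then for all $t>0$
\begin{equation}\label{eq:ol}
\partial_xu(\cdot,t)\le\frac2{\nu t}\max\bigg\{1,\Big(\frac{\Lambda t}{|x|}\Big)^{2/3}\bigg\}\qquad\text{in }\mathcal D'(\R\setminus\{0\}).
\end{equation}
Consequently, for all $R>0$,
\begin{equation}\label{eq:tv}
\mathrm{Tot.Var.}\big(u(\cdot,t),(-R,R)\big)\le\frac{8R}{\nu t}+\frac{16\Lambda}\nu+6M .
\end{equation}
\end{prop}

\begin{proof}
Let $U$ be a potential of $u$.

\smallskip\noindent\textbf{Step 1} (semiconcavity in time). For $0<h<1$ set
\[
W(x,t)\doteq\tfrac12\big[U(x,(1+h)t)+U(x,(1-h)t)\big]-\frac{\Lambda^2h^2}{2\nu}\,t .
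\]
With $d\doteq|u(x,(1+h)t)-u(x,(1-h)t)|$, uniform convexity gives, almost everywhere,
\[
W_t+f(x,W_x)\le-\frac\nu8d^2+\frac{h\Lambda}2d-\frac{\Lambda^2h^2}{2\nu}=-\frac\nu8\Big(d-\frac{2h\Lambda}\nu\Big)^2\le0 .
\]
Also $\frac d{dt}W(0,t)\le-\gamma$ by \eqref{eq:U0}, and $W=U$ at $t=0$. Lemma~\ref{lem:max} gives $W\le U$. In particular,
\begin{equation}\label{eq:sc}
U(0,\tau+k)+U(0,\tau-k)-2U(0,\tau)\le\frac{\Lambda^2}{\nu\tau}\,k^2,\qquad 0<k<\tau .
\end{equation}

\smallskip\noindent\textbf{Step 2} (optimal segments). By symmetry we consider $x>0$. From here on we use only the equation on $\{x>0\}$. We may therefore modify $f_r$ outside $[-M,M]$, so that $f_r(u)-\nu u^2/2$ is convex on $\R$. Then $L\doteq f_r^*$ is finite and superlinear, and $L(v)-v^2/(2\nu)$ is concave. As in \eqref{eq:action},
\begin{equation}\label{eq:act2}
U(x,t)\le U(y,\tau)+(t-\tau)L\Big(\frac{x-y}{t-\tau}\Big),\qquad x,y\ge0,\quad 0\le\tau<t .
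\end{equation}
Fix $x,t>0$. We claim that equality holds for some $(y,\tau)$ with $\tau=0$ or $y=0$.

The Hopf--Lax formula is valid for short times away from the interface, so equality holds for some $(y,\tau)$. Among all such points choose one with the least $\tau$; it exists because $U$ is Lipschitz and $L$ is superlinear. If $y>0$ and $\tau>0$, apply the Hopf--Lax formula again at $(y,\tau)$. By the convexity of $L$ and \eqref{eq:act2}, this produces an equality point for $(x,t)$ with smaller $\tau$, a contradiction. The claim follows.

\smallskip\noindent\textbf{Step 3} (two variations). Let $(y,\tau)$ be as in the claim, put $s\doteq t-\tau$, and let
\[
\Delta\doteq\limsup_{k\to0}\frac{U(x+k,t)+U(x-k,t)-2U(x,t)}{k^2}.
\]
Using \eqref{eq:act2} at $(x\pm k,t)$ with the same point $(y,\tau)$, we get $\Delta\le1/(\nu s)$. If $\tau\le t/2$, this gives $\Delta\le2/(\nu t)$.

If $\tau>t/2$, then $y=0$, and we can instead keep the speed $v\doteq x/s$ fixed:
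\[
U(x\pm k,t)\le U(0,\tau\mp k/v)+(s\pm k/v)L(v).
\]
With \eqref{eq:sc} this yields $\Delta\le\Lambda^2/(\nu\tau v^2)\le2\Lambda^2s^2/(\nu tx^2)$. A weighted geometric mean of the two bounds eliminates $s$:
\[
\Delta\le\Big(\frac1{\nu s}\Big)^{2/3}\Big(\frac{2\Lambda^2s^2}{\nu tx^2}\Big)^{1/3}=\frac{2^{1/3}}{\nu t}\Big(\frac{\Lambda t}x\Big)^{2/3}.
\]
Thus $\Delta\le K(x)$ at every $x>0$, where $K$ is the right-hand side of \eqref{eq:ol}. A continuous function whose upper symmetric second derivative is everywhere nonpositive is concave. Applying this to $U(\cdot,t)$ minus a second primitive of $K$, we obtain \eqref{eq:ol}.

Finally, $\int_0^RK\le\frac2{\nu t}(R+2\Lambda t)$. The variation of $u(\cdot,t)$ on $(0,R)$ is at most $2\int_0^RK+2M$, and the same holds on $(-R,0)$. The jump at the origin is at most $2M$. This proves \eqref{eq:tv}.
\end{proof}

\begin{remark}\label{rem:check}
For the fluxes of \cite{AT}, the exponent $2/3$ can also be read off the Ole\u\i nik-type inequalities proved there. Write $v=f_r'(\omega(x))$. At points $x>0$ reached by characteristics issuing from the interface, those inequalities imply
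\[
D^+\omega(x)\le\frac{Cv}{v^2(Tv-x)+x},\qquad Tv\ge x .
\]
The supremum over $v$ is $O(x^{-2/3})$, which is integrable. In \cite[Section~6]{AT} this maximization is carried out for $f_r\circ\omega$ only.

The exponent is optimal. Take $f_l=(u^2-1)/2$, $f_r=u^2/2$ and $(A,B)=(-1,0)$. Let $u_0$ equal $1$, $2$, $\sqrt3$ on $(-\infty,-1)$, $(-1,0)$, $(0,\infty)$ respectively. At time $1$ the solution takes the value $v\in(0,\sqrt3)$ at $x=v\big(1-(1+v^2)^{-1/2}\big)$. So $u(x,1)\sim(2x)^{1/3}$ as $x\downarrow0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
Assume (1). Proposition~\ref{prop:bv} gives (2). Applied to $\overline f$, it shows that $\Sm T\omega\in\BVloc(\R)$ for all $\omega\in\Linf(\R)$. Together with Theorem~\ref{thm:main}, this gives (3).

Now suppose that $g=f_r$ is not locally uniformly convex. We show that (2) and (3) both fail.

\smallskip\noindent\textbf{Step 1.} There are $c,\lambda\in\R$ and intervals $[a_n,b_n]$, with $a_n<b_n$ and $a_n,b_n\to c$, such that
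\begin{equation}\label{eq:flat}
\operatorname*{ess\,osc}_{[a_n,b_n]}g'\le4^{-n}(b_n-a_n),\qquad |g'-\lambda|\le4^{-n}\ \text{ a.e. on the convex hull of }\{c,a_n,b_n\}.
\end{equation}
If $g\in C^2$, then $g''$ is positive somewhere by \ref{F}, but not everywhere. So it vanishes at some $c$. We take $\lambda=g'(c)$, $a_n=c$, and $b_n$ close to $c$.

If $g$ is convex, some bounded interval contains subintervals on which the ratio of the oscillation of $g'$ to the length is arbitrarily small. When an interval is split in two, this ratio does not increase on one of the parts. So we may assume that the intervals shrink to a point $c$ and lie on one side of it. We take for $\lambda$ the corresponding one-sided derivative, and pass to a subsequence.

\smallskip\noindent\textbf{Step 2.} We build a periodic Kru\v zkov solution $v$ for the flux $g$ such that $v(\cdot,T)\notin\BVloc$. By a Galilean transformation we may assume $\lambda=0$. For $n\ge n_0$ let
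\[
I_n\doteq\big(2^{-n},\tfrac32\,2^{-n}\big),\qquad d_n\doteq2T\,4^{-n}(b_n-a_n).
\]
Let $v_0$ be $1$-periodic, and equal to $c$ on $[0,1]\setminus\bigcup_nI_n$. On $I_n$, let it take alternately the values $a_n$ and $b_n$ on consecutive intervals of length $d_n$.

By \eqref{eq:flat}, the waves issuing from $I_n$ have speed at most $4^{-n}$ in modulus. If $n_0$ is large, waves from different intervals do not meet up to time $T$, and $v-c$ is the sum of the separate perturbations. In the middle half of $I_n$ only values in $[a_n,b_n]$ occur. There the wave speeds lie in an interval of length at most $d_n/(2T)$, so each constant piece keeps at least half of its length. Hence
\[
\mathrm{Tot.Var.}\big(v(\cdot,T),I_n\big)\ge(b_n-a_n)\Big(\frac{2^{-n-2}}{d_n}-3\Big)=\frac{2^{n-3}}T-3(b_n-a_n)\longrightarrow\infty .
\]

\smallskip\noindent\textbf{Step 3.} The profile $\omega\doteq\Sp Tv_0$ agrees with $v(\cdot,T)$ for large $x$. So it is not in $\BVloc$ on any half-line $(C,\infty)$, and (2) fails. If $\omega=\Sp Tw_0$ with $w_0\in\Linf\cap\BVloc$, then for large $x$ it would agree with the Kru\v zkov solution for $g$ with datum $w_0$, which is in $\BVloc$. So (3) fails as well.
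\end{proof}

\end{document}
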